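\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\on}{\operatorname}
\newtheorem{thm}{Theorem}[section]
\newtheorem{condition}[thm]{Condition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A one-step construction of symmetric maximal noncrossing collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pasquali, Th\"ornblad and Zimmermann that some maximal noncrossing collection of $k$-element subsets of $\{1,\dots,n\}$ is invariant under the shift by $k$ exactly when $k\equiv 0,\pm1$ modulo $n/\on{GCD}(k,n)$. The main point is that every set $Y$ with $k$ or $k+1$ elements determines, by a single formula, a maximal noncrossing collection with the same rotational symmetry as $Y$.
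\end{abstract}

\maketitle

\section*{Introduction}

Place the numbers $1,\dots,n$ clockwise on a circle. Two sets $I$ and $J$ of these numbers are \emph{noncrossing}, or weakly separated, if a chord separates $I\setminus J$ from $J\setminus I$. Maximal noncrossing collections of $k$-element sets generalise triangulations of a polygon, which are the case $k=2$, and they index the clusters of Pl\"ucker coordinates on the Grassmannian \cite{OPS15}.

Collections which are invariant under the shift by $k$ produce self-injective Jacobian algebras \cite{Pas17}. This led Pasquali, Th\"ornblad and Zimmermann \cite{PTZ18} to determine when they exist. Chen, Galloway, Hughes and Wei \cite{CGHW25} extended the answer to an arbitrary shift $\ell$. We give a simpler proof of the general statement, whose case $\ell=k$ is the main theorem of \cite{PTZ18}.

\begin{thm2}[Theorem~\ref{thm:main}]
Let $n\geq1$, $0\leq k\leq n$ and $\ell$ be integers, and put $d=n/\on{GCD}(\ell,n)$. Some maximal noncrossing collection of $k$-element subsets of $\{1,\dots,n\}$ is invariant under the shift by $\ell$ if and only if $k\equiv 0$, $1$ or $-1\pmod d$.
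\end{thm2}

Most of the work in \cite{PTZ18} goes into existence. There a collection is built for $n=dk$ in layers, by deleting the orbits of the shift one at a time. The layers are counted, with a separate computation for each of the three congruences, and maximality follows from the theorem that maximal collections are those of size $k(n-k)+1$ \cite{OPS15}. General $n$ is then reached by restricting and relabelling. The construction in \cite{CGHW25} generalises this algorithm. Symmetric collections also appear in work of Fraser \cite{Fra20}, based on bridge decompositions of plabic graphs.

Our construction has one step. Fix an invariant set $Y$ of size $k$ or $k+1$. Walk clockwise from any starting point, collecting at first every number and from some moment on only the numbers in $Y$, until $k$ numbers have been collected. The sets obtained in this way form the required collection. Sets of this shape already make up the individual layers in \cite[Section~4]{PTZ18}, where the complement of $Y$ in the current ground set is a single orbit. What we add is that all the orbits can be skipped at once, and that maximality can be checked directly. The existence proof then needs no layers, no counting, no reduction to $n=dk$ and no outside result.

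For the converse we keep the idea of \cite[Section~2]{PTZ18}, which is to look at the centre of the plabic tiling, and remove the case analysis. This direction uses the tiling theorem of Oh, Postnikov and Speyer, as it does in \cite{PTZ18}. It is the only result that we quote.

Section~\ref{sec:problem} states the theorem and Section~\ref{sec:necessity} proves that the congruence is necessary. Section~\ref{sec:construction} contains the construction and completes the proof, and Section~\ref{sec:example} works through an example.

\section{The problem}\label{sec:problem}

Throughout, $n\geq 1$, $0\leq k\leq n$ and $\ell$ are integers, and $d=n/\on{GCD}(\ell,n)$. We regard $[n]=\{1,\dots,n\}$ as cyclically ordered, with addition modulo $n$. Shifts act on subsets of $[n]$, and on collections of subsets, element by element.

\begin{defin}
Sets $I,J\subseteq[n]$ are \emph{crossing} if some cyclically ordered $a,b,a',b'$ satisfy $a,a'\in I\setminus J$ and $b,b'\in J\setminus I$. A \emph{$(k,n)$-noncrossing collection} is a collection of $k$-element subsets of $[n]$, no two of which are crossing. It is \emph{maximal} if no other such collection contains it.
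\end{defin}

\begin{defin}
A subset of $[n]$, or a collection of subsets, is \emph{symmetric} if the shift by $\ell$ maps it to itself.
\end{defin}

\begin{condition}\label{cond}
We have $k\equiv 0$, $1$ or $-1 \pmod d$.
\end{condition}

\begin{thm}\label{thm:main}
Condition~\ref{cond} holds if and only if some maximal $(k,n)$-noncrossing collection is symmetric.
\end{thm}

\begin{rmk}\label{rmk:orbits}
Every orbit of $x\mapsto x+\ell$ on $[n]$ has $d$ elements. The sizes of the symmetric subsets of $[n]$ are therefore exactly the multiples of $d$ between $0$ and $n$.
\end{rmk}

\begin{rmk}\label{rmk:complement}
Replacing $I$ and $J$ by their complements exchanges $I\setminus J$ and $J\setminus I$. Hence taking complements turns a symmetric maximal $(n-k,n)$-noncrossing collection into a symmetric maximal $(k,n)$-noncrossing collection.
\end{rmk}

\section{Necessity of Condition~\ref{cond}}\label{sec:necessity}

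\begin{prop}\label{prop:necessity}
If a maximal $(k,n)$-noncrossing collection $\I$ is symmetric, then Condition~\ref{cond} holds.
\end{prop}

We first state the tiling theorem. Take a regular $n$-gon in $\R^2$ with centre $0$ and clockwise vertices $v_1,\dots,v_n$, and put $p(I)=\sum_{i\in I}v_i$. A \emph{clique} of $\I$ is a subcollection of the form
\[
\{I\in\I \mid K\subseteq I\}\ \text{ with } |K|=k-1,
\qquad\text{or}\qquad
\{I\in\I \mid I\subseteq L\}\ \text{ with } |L|=k+1.
\]

\begin{thm}[{\cite[Section~9 and Theorem~11.1]{OPS15}; see also the summary in \cite[Section~4]{OS14}}]\label{thm:tiling}
Let $1<k<n-1$ and let $\I$ be a maximal $(k,n)$-noncrossing collection. Then $p$ is injective on $\I$. The polygons with vertex sets $p(\mathbb K)$, where $\mathbb K$ runs over the cliques with at least three members, form together with their sides and vertices a cell decomposition of the convex $n$-gon $P$ with vertices $p(\{i+1,\dots,i+k\})$, $i\in[n]$.
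\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:necessity}]
Since $d$ divides $n$, the condition holds for $k\in\{0,1,n-1,n\}$, so let $1<k<n-1$. The shift by $\ell$ permutes the cliques, and $p$ turns it into a rotation about $0$. This rotation therefore permutes the cells of $P$. The point $0$ is the centre of $P$ and lies in the relative interior of exactly one cell, so the rotation maps that cell to itself.

Let $\mathbb S\subseteq\I$ consist of the sets labelling the vertices of this cell. Then $\mathbb S$ is symmetric, and so are the sets $\bigcap\mathbb S$ and $\bigcup\mathbb S$. As $\mathbb S$ is a nonempty part of a clique, one of these two sets has size $k-1$, $k$ or $k+1$. That size is a multiple of $d$ by Remark~\ref{rmk:orbits}.
\end{proof}

\section{Construction}\label{sec:construction}

For $i\in[n]$, let $<_i$ be the linear order $i<_i i+1<_i\dots<_i i-1$ on $[n]$. We write $[i,j]$ for the clockwise arc from $i$ to $j$, and use a round bracket to omit an endpoint. In particular $[i,j)=\{x\mid x<_i j\}$ is an initial segment of $<_i$, and $[i,i)=\varnothing$.

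\begin{defin}
Fix $Y\subseteq[n]$ with $|Y|\in\{k,k+1\}$. For $i,j\in[n]$, define
\[
I(i,j)=\text{the set of the first $k$ elements of $[i,j)\cup Y$ in the order $<_i$},
\]
and put $\I(Y)=\{I(i,j)\mid i,j\in[n]\}$.
\end{defin}

\begin{prop}\label{prop:noncrossing}
The collection $\I(Y)$ is noncrossing.
\end{prop}

\begin{proof}
Every set $I(i,j)$ has the following property:
\begin{equation}\label{eq:star}
\text{if $u<_i v$, $\ u\notin I(i,j)$ and $v\in I(i,j)$, then $u\notin Y$ and $v\in Y$.}\tag{$*$}
\end{equation}
Indeed, $u$ was passed over, so $u\notin[i,j)\cup Y$. Then the later element $v$ is not in $[i,j)$ either, so it lies in $Y$.

Suppose that $I=I(i,j)$ and $J=I(i',j')$ are crossing, with $a,a'\in I\setminus J$ and $b,b'\in J\setminus I$ in the cyclic order $a,b,a',b'$. Each of the orders $<_i$ and $<_{i'}$ reverses only one of the four pairs $(a,b)$, $(b,a')$, $(a',b')$, $(b',a)$. After exchanging $(a,b)$ with $(a',b')$ if necessary, we may thus assume that $b<_i a'$. Then \eqref{eq:star} for $I$ gives
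\[
b\notin Y\qquad\text{and}\qquad a'\in Y.
\]
We also have $a<_{i'}b$ or $a'<_{i'}b'$. By \eqref{eq:star} for $J$, the first gives $b\in Y$ and the second gives $a'\notin Y$. Both are contradictions.
\end{proof}

\begin{prop}\label{prop:maximal}
Every $k$-element set $M\subseteq[n]$ which is not in $\I(Y)$ crosses a member of $\I(Y)$.
\end{prop}

\begin{proof}
A $k$-element subset of $Y$ omits at most one element of $Y$, so it is of the form $I(i,i)$. Hence $M\setminus Y\neq\varnothing$, and then $Y\setminus M\neq\varnothing$ because $|Y|\geq|M|$. Going around the circle, we can therefore find $x\in M\setminus Y$ and $y\in Y\setminus M$ such that $M$ and $Y$ agree on $(x,y)$. Walk anticlockwise from $x$, and let $w$ be the first element which is not in $M$. Since $y\notin M$, we have $w\in[y,x)$. Put
\[
T=(w,x]\cup\bigl(Y\cap(x,y)\bigr).
\]
In the order $<_{w+1}$, the elements of $M$ before $y$ are exactly those of $T$, and so are the elements of $(w,x]\cup Y$ before $y$. If $T=M$, it follows that $M=I(w+1,x+1)$, which we excluded. So $|T|<k$, and $y$ is not last in this order, that is, $w\neq y$. Thus $w,x,y$ are distinct and cyclically ordered, and
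\[
M\cap[w,y]=T.
\]

We claim that $M$ crosses $J=I(w,x)$. As $x\notin Y$ and $y\in Y$, the elements of $[w,x)\cup Y$ in the initial segment $[w,y]$ of $<_w$ are $w$, $y$ and those of $T\setminus\{x\}$. There are $|T|+1\leq k$ of them, so all belong to $J$:
\[
J\cap[w,y]=(T\setminus\{x\})\cup\{w,y\}.
\]
Now $J$ has more elements than $M$ inside $[w,y]$, while $|J|=|M|$. Hence some $z\in M\setminus J$ lies outside $[w,y]$. The elements $w,x,y,z$ are cyclically ordered, with $w,y\in J\setminus M$ and $x,z\in M\setminus J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessity}. For sufficiency, note that $k\equiv1$ implies $n-k\equiv-1\pmod d$. By Remark~\ref{rmk:complement} we may thus assume that $k\equiv0$ or $-1\pmod d$. The least multiple of $d$ which is at least $k$ is then $k$ or $k+1$, and it does not exceed $n$. By Remark~\ref{rmk:orbits} there is a symmetric set $Y$ of this size.

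Propositions~\ref{prop:noncrossing} and~\ref{prop:maximal} say that $\I(Y)$ is a maximal $(k,n)$-noncrossing collection. Since $Y+\ell=Y$, we have $I(i,j)+\ell=I(i+\ell,j+\ell)$, so $\I(Y)$ is symmetric.
\end{proof}

\section{Example}\label{sec:example}

Let $n=10$ and $k=\ell=4$, so that $d=5$, and take $Y=\{1,3,5,7,9\}$. The collection $\I(Y)$ consists of the sets
\begin{gather*}
I(1,1)=\{1,3,5,7\},\qquad I(1,3)=\{1,2,3,5\},\qquad I(1,5)=\{1,2,3,4\},\\
I(2,3)=\{2,3,5,7\},\qquad I(2,5)=\{2,3,4,5\}
\end{gather*}
and their shifts by even numbers. These are the $25$ sets which are extracted in \cite[Section~6]{PTZ18} from a collection on $20$ points.

The set $M=\{1,2,3,7\}$ is not among them. For this set, the proof of Proposition~\ref{prop:maximal} gives $x=2$, $y=5$, $w=10$ and $J=I(10,2)=\{10,1,3,5\}$. The elements $10,2,5,7$ show that $M$ and $J$ are crossing.

\end{document}
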